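# Minimal relations and minimal projective resolutions for stylic algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abram, Reutenauer and Saliola determined the quiver of the algebra of the stylic monoid $\mathrm{Styl}_n$, and hence the groups $\mathrm{Ext}^1$ between its simple modules. We determine the groups $\mathrm{Ext}^i$ for all $i$, over every commutative ring. For each pair of simple modules at most one of these groups is nonzero, and its rank is given by a product formula. We also give a minimal set of quiver relations, involving only paths of length two and three, and show that the global dimension over any field is $n-2$ for $n\ge3$. The results hold for a two-parameter family of algebras that also contains the algebra of the monoid of order-decreasing partial injections.

## 1. Introduction

Write $[a,b]=\{a,a+1,\dots,b\}$ and $[t]=[1,t]$, with $[0]=\emptyset$. Throughout, $R$ is a nonzero commutative ring, modules are right modules, and paths are composed from left to right.

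### 1.1 Known results

The stylic monoid was introduced by Abram and Reutenauer [AR]. They proved that $\mathrm{Styl}_n$ is generated by the letters $1,\dots,n$ subject to the relations
$$xx=x,\qquad yxz=yzx\quad(x<y\le z),\qquad xzy=zxy\quad(x\le y<z), \tag{1}$$
and that its cardinality is the Bell number $\mathrm{Bell}(n+1)$.

Let $Q$ be the quiver whose vertices are the subsets $\gamma=\{\gamma_1<\dots<\gamma_k\}$ of $[n]$, with an arrow
$$\gamma\xrightarrow{\ c\ }(\gamma\setminus\{b\})\cup\{c\}\qquad\text{whenever } b<c\le n \text{ and } \gamma\cap[b,c]=\{b\}.$$
We regard $\gamma_j$ as the position of *particle $j$*, and call this arrow a *jump from $b$ to $c$*. The quiver is acyclic. Let $\varepsilon_\gamma$ be the trivial path at $\gamma$, let $(\gamma|u)$ be the path from $\gamma$ with label word $u$, and put $\bar\gamma=\gamma_k\cdots\gamma_1\in\mathrm{Styl}_n$.

**Theorem (Abram–Reutenauer–Saliola [ARS, §§3–4]).** *There are a complete system of primitive orthogonal idempotents $e_\gamma=e_\gamma\bar\gamma$ of $\mathbb Z\mathrm{Styl}_n$ and a surjective ring homomorphism*
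$$\varphi:\mathbb ZQ\to\mathbb Z\mathrm{Styl}_n,\qquad (\gamma|u)\mapsto e_\gamma u.$$
*Its kernel is spanned by the differences $(\gamma|u)-(\gamma|v)$ such that $\bar\gamma u=\bar\gamma v$ in $\mathrm{Styl}_n$. Over a field of characteristic zero, $Q$ is the quiver of the stylic algebra.*

This describes the kernel by listing all coincidences of paths in terms of the word problem of the monoid. It gives neither minimal relations nor higher Ext groups. For the global dimension it yields the upper bound $\lfloor n^2/4\rfloor$, the length of a longest path in $Q$.

For general $\mathscr J$-trivial monoids, the quiver and Cartan matrix are described in [DHST] as counts of monoid elements. Steinberg [S2] recently proved that every unital algebra of a finite $\mathscr R$-trivial semigroup has a bound quiver presentation over $\mathbb Z$. Recent work on $\mathrm{Styl}_n$ itself concerns its Catalan quotient [St2] and coherent presentations of the monoid [Ha]. (I know [Ha] only through its citation in [St2].) To my knowledge, the minimal quiver relations, the higher Ext groups between simple modules and the global dimension of the stylic algebra have not been determined before.

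### 1.2 New results

For $\alpha,\beta\in R$, let $\Lambda=\Lambda_n(\alpha,\beta)$ be the quotient of $RQ$ by the following relations.

* Whenever $c<d$ label arrows out of $\gamma$ that move different particles:
$$(\gamma|cd)=(\gamma|dc). \tag{A}$$
* Whenever $a<b<c<d$ and $\gamma\cap[a,d]=\{a,b\}$:
$$(\gamma|cdc)=(\gamma|dbc), \tag{B}$$
$$(\gamma|dc)=\alpha\,(\gamma|dbc)+\beta\,(\gamma|cbdc). \tag{C}$$

All four paths in (B) and (C) move the particles at $a,b$ to $c,d$.

Write $\gamma\le\delta$ if $|\gamma|=|\delta|$ and $\gamma_j\le\delta_j$ for all $j$. For such a pair put
$$h_t=|\gamma\cap[t]|-|\delta\cap[t]|=\#\{j:\gamma_j\le t<\delta_j\},\qquad \rho(\gamma,\delta)=\#\{j:\gamma_j\ne\delta_j\},$$
$$C(\gamma,\delta)=\prod_{t\in[n]\setminus\gamma}(h_t+1),\qquad E(\gamma,\delta)=\prod_{t\in\gamma\setminus\delta}h_t\ \prod_{t\in\gamma\cap\delta,\ h_t>0}(h_t-1).$$
Let $\mathrm{IF}_n$ be the monoid of partial injections $f$ of $[n]$ such that $f(i)\le i$ wherever $f$ is defined.

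**Theorem 1 (minimal presentation).**

1. *The $R$-module $\varepsilon_\gamma\Lambda\varepsilon_\delta$ is free of rank $C(\gamma,\delta)$ if $\gamma\le\delta$, and is zero otherwise.*
2. *The map $\varphi$ induces an isomorphism $\Lambda_n(1,0)\cong R\,\mathrm{Styl}_n$. Thus the stylic algebra is presented by (A) and the relations $(\gamma|dc)=(\gamma|dbc)=(\gamma|cdc)$. Also $\Lambda_n(0,1)\cong R\,\mathrm{IF}_n$.*
3. *The relations (A), (B), (C) are minimal. Any set of defining relations, each a combination of parallel paths, contains at least as many relations from $\gamma$ to $\delta$ as this list does, for all $\gamma,\delta$.*

Put $P_\gamma=\varepsilon_\gamma\Lambda$. Let $S_\gamma$ be the module $R$ on which $\varepsilon_\gamma$ acts as $1$ and all other paths act as $0$. Over a field, these are the indecomposable projective modules and the simple modules.

**Theorem 2 (all Ext groups).** *For all $R,\alpha,\beta$, the module $S_\gamma$ has a projective resolution with $i$-th term*
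$$F_i=\bigoplus_{\delta\ge\gamma,\ \rho(\gamma,\delta)=i}P_\delta^{\,\oplus E(\gamma,\delta)} .$$
*It is minimal when $R$ is a field. For every $R$,*
$$\mathrm{Ext}^i_\Lambda(S_\gamma,S_\delta)\cong\begin{cases}R^{E(\gamma,\delta)}&\text{if }\gamma\le\delta\text{ and }i=\rho(\gamma,\delta),\\0&\text{otherwise.}\end{cases}$$

For $(\alpha,\beta)=(1,0)$, the case $i=1$ is the determination of the quiver in [ARS].

**Theorem 3 (homological dimensions).** *Let $R$ be a field. For $|\gamma|=k$, let $\lambda$ be the partition with parts $\lambda_j=n-k+j-\gamma_j$, and let $g$ be the least positive integer that is not a part of $\lambda$. Then*
$$\operatorname{pd}S_\gamma=g-1+\#\{j:\lambda_j>g\}.$$
*For $n\ge3$, the global dimension of $\Lambda_n(\alpha,\beta)$ is $n-2$. In particular this holds for $R\,\mathrm{Styl}_n$ and $R\,\mathrm{IF}_n$.*

Section 6 also gives a continued fraction for the total Betti numbers, and shows that the Yoneda algebra needs generators in every degree up to $n/2$.

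The main idea is to realize the projective modules on injective words, where they carry additional operators of Hecke type. These operators produce two families of short exact sequences, from which the resolutions are assembled without cancellation. About the stylic monoid we use only the relations (1), its cardinality, the identity $e_\gamma=e_\gamma\bar\gamma$, and the surjection $\varphi$.

## 2. A spanning set

Particles move to the right and never pass one another. So a path from $\gamma$ to $\delta$ exists only if $\gamma\le\delta$. Fix such a pair, with $|\gamma|=k$.

The *itinerary* of a path from $\gamma$ to $\delta$ is $V=(V_1,\dots,V_k)$, where $V_j$ is the set of positions occupied by particle $j$ along the path. Thus
$$\{\gamma_j,\delta_j\}\subseteq V_j\subseteq[\gamma_j,\delta_j].$$
Every such tuple is the itinerary of a unique *sorted* path, in which particle $k$ makes all its jumps first, then particle $k-1$, and so on.

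Suppose a jump of particle $i$ is immediately followed by a jump of particle $j>i$. The second jump was already possible before the first, so (A) exchanges them. Hence every path is equal in $\Lambda$ to the sorted path with the same itinerary $V$. Denote this element of $\Lambda$ by $\langle V\rangle$.

Call $V$ *normal* if $V_{j+1}\cap[\gamma_j,\delta_j]\subseteq V_j$ for all $j<k$.

**Lemma 4.** *The elements $\langle V\rangle$ with $V$ normal span $\varepsilon_\gamma\Lambda\varepsilon_\delta$. There are $C(\gamma,\delta)$ normal itineraries.*

*Proof.* Suppose $V$ is not normal. Then for some $j$ there are consecutive elements $a<c$ of $V_j$ with an element of $V_{j+1}$ strictly between them. Let $b$ be the largest such element. Let $d$ be the least element of $V_{j+1}$ greater than $c$; it exists because $\delta_{j+1}>\delta_j\ge c$. Then $V_{j+1}\cap[b,d]$ is $\{b,d\}$ or $\{b,c,d\}$.

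Let $U$ be obtained from $V$ by deleting $c$ from $V_{j+1}$, if it is present. Let $U^b$, $U^c$ and $U^{bc}$ be obtained from $U$ by adding $b$ to $U_j$, adding $c$ to $U_{j+1}$, and doing both, respectively. Then $V$ is $U$ or $U^c$.

Construct a path with itinerary $U$ as follows.

1. Move particles $k,\dots,j+2$ to their final positions.
2. Move particle $j+1$ as far as $b$, and then particle $j$ as far as $a$. The current vertex now meets $[a,d]$ in $\{a,b\}$.
3. Follow the path labelled $dc$.
4. Complete the moves of particles $j+1,j,\dots,1$, in that order.

Replacing $dc$ in step 3 by $cdc$, $dbc$ or $cbdc$ gives the itinerary $U^c$, $U^b$ or $U^{bc}$, respectively. So (B) and (C) give
$$\langle U^c\rangle=\langle U^b\rangle,\qquad \langle U\rangle=\alpha\langle U^b\rangle+\beta\langle U^{bc}\rangle .$$
In either case $\langle V\rangle$ is a combination of terms for which $(|V_1|,\dots,|V_k|)$ is lexicographically larger. This rewriting terminates, which proves the spanning statement.

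For the count, fix $t\in[n]$. The set $J_t=\{j:\gamma_j\le t\le\delta_j\}$ is an interval. Normality says that $\{j:t\in V_j\}$ is an initial segment of $J_t$ for every $t$. These segments can be chosen independently, subject to $\gamma_j,\delta_j\in V_j$.

* If $t=\gamma_j$, then $j=\max J_t$, so the segment must be all of $J_t$.
* If $t\notin\gamma\cup\delta$, then $|J_t|=h_t$ and any segment is allowed.
* If $t=\delta_j\notin\gamma$, then $j=\min J_t$ and $|J_t|=h_t+1$, and any nonempty segment is allowed.

There is therefore one choice when $t\in\gamma$, and there are $h_t+1$ choices otherwise. ∎

## 3. A representation on injective words

Fix $k$ and put $m=n-k$. Let $W$ be the set of words $w=w_1\cdots w_m$ with distinct letters in $[n]$, ordered componentwise. The *type* of $w$ is the set of letters of $[n]$ that do **not** occur in it. Let $w^\gamma$ be the increasing word of type $\gamma$.

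We use two kinds of linear operators. For $1\le p<m$, let $w'$ be $w$ with its entries in *positions* $p,p+1$ exchanged, and put
$$T_pw=\begin{cases}w'&\text{if }w_p<w_{p+1},\\ \alpha w+\beta w'&\text{otherwise.}\end{cases}$$
If $w$ contains the *letters* $v$ and $v+1$, let $w''$ be $w$ with these letters exchanged, and put
$$w\tau_v=\begin{cases}w''&\text{if $v$ is to the left of $v+1$},\\ \alpha w+\beta w''&\text{otherwise.}\end{cases}$$
These are the standard multiplication operators on the two sides of a generic Hecke algebra [Hu, Ch. 7]. Operators of this kind on partial permutations appear in Solomon's $q$-rook algebra [So].

Define a right action of $RQ$ on $RW$ as follows. The idempotent $\varepsilon_\gamma$ projects onto the span of the words of type $\gamma$. Let $x:\gamma\to\delta$ be a jump from $b$ to $c$. A word $w$ of type $\gamma$ contains $b+1,\dots,c$ and does not contain $b$. Set
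$$w\cdot x=w\,\tau_{c-1}\tau_{c-2}\cdots\tau_{b+1}\,L,$$
where $L$ lowers each of the letters $b+1,\dots,c$ by one. The result is a combination of words of type $\delta$. The arrow $x$ kills words of other types.

**Lemma 5.** *Let $x$ and $w$ be as above.*

1. *If $b+1,\dots,c-1$ all lie to the left of $c$ in $w$, then $w\cdot x$ is $w$ with $c$ replaced by $b$.*
2. *Every word occurring in $w\cdot x$ is $\le w$.*
3. *The operators $T_p$ commute with the action of $RQ$.*

*Proof.* (1) Each $\tau_v$ acts as a plain exchange. Together they turn $c$ into $b+1$ and raise each of $b+1,\dots,c-1$ by one. Now apply $L$.

(2) If $\tau_v$ raises an entry from $v$ to $v+1$, the subsequent operators $\tau_{v'}$, which have $v'<v$, do not touch that entry. So each entry is raised at most once. All affected entries stay in $[b+1,c]$, and are then lowered by $L$.

(3) The operator $L$ preserves the relative order of the entries, so it commutes with $T_p$. Now consider $T_p$ and $\tau_v$ on a word $u$ containing $v$ and $v+1$. If $\{u_p,u_{p+1}\}\ne\{v,v+1\}$, neither exchange alters the case distinction that defines the other operator, so the operators commute on $u$. Otherwise they preserve the span of $u$ and $u'$ and agree on it, so again they commute. ∎

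**Lemma 6.** *The action of $RQ$ on $RW$ factors through $\Lambda$.*

*Proof.* Every word of type $\gamma$ is obtained from $w^\gamma$ by applying operators $T_p$ at ascents. By Lemma 5(3), it suffices to check each relation starting at $\gamma$ on the word $w^\gamma$.

For (A), let the jumps go from $b$ to $c$ and from $b'$ to $d$, so that $b<c<b'<d$. By Lemma 5(1), both sides replace $c$ by $b$ and $d$ by $b'$.

For (B) and (C), let $p<p'$ be the positions of $c$ and $d$ in $w^\gamma$. Write $w(y,z)$ for $w^\gamma$ with the entries in these positions replaced by $y$ and $z$. Lemma 5(1) applies to every step in the following chains:
$$\begin{aligned}
cdc:&\quad w(c,d)\mapsto w(b,d)\mapsto w(b,c)\mapsto w(b,a),\\
dbc:&\quad w(c,d)\mapsto w(c,b)\mapsto w(c,a)\mapsto w(b,a),\\
cbdc:&\quad w(c,d)\mapsto w(b,d)\mapsto w(a,d)\mapsto w(a,c)\mapsto w(a,b).
\end{aligned}$$
This proves (B).

Along $dc$, the first arrow gives $w(c,b)$, and the second acts by $\tau_{c-1}\cdots\tau_{a+1}L$. The operators $\tau_{c-1},\dots,\tau_{b+1}$ act as plain exchanges and leave $b+1$ in position $p$. Since $b$ is in position $p'>p$, the operator $\tau_b$ produces two terms. Their entries in positions $(p,p')$ are $(b+1,b)$, with coefficient $\alpha$, and $(b,b+1)$, with coefficient $\beta$. The remaining operators $\tau_v$ act as plain exchanges, because $a+1,\dots,b-1$ lie to the left of position $p$. After applying $L$ we obtain $\alpha\,w(b,a)+\beta\,w(a,b)$. This proves (C). ∎

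**Proposition 7.** *The map $y\mapsto w^\gamma\cdot y$ is an isomorphism from $P_\gamma$ onto the submodule of $RW$ with basis $\{w\in W:w\le w^\gamma\}$.*

*Proof.* By Lemma 5(2), these words span a submodule containing the image.

To prove surjectivity, let $w\le w^\gamma$. We transform $w^\gamma$ into $w$ by arrows, correcting the positions from left to right. Suppose the current word is
$$w_1\cdots w_{p-1}\;c\;w^\gamma_{p+1}\cdots w^\gamma_m,\qquad w_p<c\le w^\gamma_p.$$
The letter $w_p$ does not occur in it. Let $b$ be the largest missing letter below $c$, so that $b\ge w_p$. The type of the current word admits a jump from $b$ to $c$. All entries smaller than $c$ lie to its left, so this jump replaces $c$ by $b$, by Lemma 5(1). Repeating this step, we reach $w$.

In particular, every $w\le w^\gamma$ has some type $\delta\ge\gamma$. Count the words of a given type $\delta\ge\gamma$ by choosing their entries from left to right. If $w^\gamma_p=t$, then $p=|[t]\setminus\gamma|$, and all earlier entries lie in $[t]$. So the number of choices for $w_p$ is
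$$|[t]\setminus\delta|-(p-1)=h_t+1.$$
Hence $\varepsilon_\gamma\Lambda\varepsilon_\delta$ maps onto a free module of rank $C(\gamma,\delta)$. By Lemma 4 it is spanned by $C(\gamma,\delta)$ elements. Over a commutative ring, $r$ generators of a free module of rank $r$ form a basis. The map is therefore an isomorphism. ∎

This also proves Theorem 1(1).

## 4. The two monoid algebras

We prove Theorem 1(2). A pair $(\gamma,w)$ with $w\le w^\gamma$ is the same thing as an element $f\in\mathrm{IF}_n$, namely $f:w^\gamma_p\mapsto w_p$. These elements correspond to the set partitions of $\{0,\dots,n\}$ by the classical bijection that makes $f(i)-1$ the predecessor of $i$ in its block. By Proposition 7, $\Lambda$ is therefore free of rank $\mathrm{Bell}(n+1)$.

**The stylic monoid.** First, we have
$$\bar\gamma x=\bar\gamma\qquad\text{for }x\in\gamma. \tag{2}$$
Indeed, the word $\bar\gamma$ ends in $y_0y_1\cdots y_s$ with $x=y_0>y_1>\dots>y_s$. The relations $y_{i-1}y_ix=y_{i-1}xy_i$ move the appended $x$ next to $y_0$, and then $xx=x$ applies.

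In the situation of (A), let the jump to $d$ start at $b'\in\gamma$, so that $c<b'<d$. By (1) and (2),
$$\bar\gamma cd=\bar\gamma b'cd=\bar\gamma b'dc=\bar\gamma dc.$$
In the situation of (B) and (C),
$$cdc=dcc=dc,\qquad \bar\gamma dbc=\bar\gamma bdc=\bar\gamma dc .$$
Since $\varphi(\gamma|u)=e_\gamma\bar\gamma u$, the map $R\otimes\varphi$ induces a surjection $\Lambda_n(1,0)\to R\,\mathrm{Styl}_n$. Both sides are free of rank $\mathrm{Bell}(n+1)$, so it is an isomorphism.

**Order-decreasing partial injections.** Let $\mathcal C$ be the category of order-decreasing bijections between subsets of $[n]$, composed from left to right. Define an algebra homomorphism $RQ\to R\mathcal C$ as follows. Send $\varepsilon_\gamma$ to the identity of $[n]\setminus\gamma$. Send a jump from $b$ to $c$ to the bijection that takes $c$ to $b$ and fixes everything else.

When $(\alpha,\beta)=(0,1)$, every $\tau_v$ is a plain exchange, so this jump acts on words by replacing $c$ by $b$. Identify each bijection $f$ having domain $[n]\setminus\gamma$ with the word $f(w^\gamma)$. On $\varepsilon_\gamma RQ$, our homomorphism is then $y\mapsto w^\gamma\cdot y$. Lemma 6 and Proposition 7 give $\Lambda_n(0,1)\cong R\mathcal C$.

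Finally, we use a standard device (see [S1, St1]): send $f\in\mathrm{IF}_n$ to the sum of all its restrictions. This map $R\,\mathrm{IF}_n\to R\mathcal C$ is unitriangular. It is multiplicative, because each restriction of a product is uniquely a composite in $\mathcal C$ of restrictions of the two factors. So it is an algebra isomorphism. ∎

## 5. The resolutions

### 5.1 Box modules

A *box* is a set $X=W\cap(X_1\times\dots\times X_m)$, where each $X_p$ is a possibly empty interval of $[n]$. We omit "$W\cap$" from the notation.

Let $X^\downarrow$ be the lower set of $W$ generated by $X$. Since $X$ is order-convex, $X^\downarrow\setminus X$ is also a lower set. By Lemma 5(2),
$$M(X)=RX^\downarrow/R(X^\downarrow\setminus X)$$
is a $\Lambda$-module. It has basis $X$. Its action is computed by acting in $RW$ and then deleting the words outside $X$.

Suppose $X_p=X_{p+1}$. Then both $X$ and $W\setminus X$ are stable under exchanging positions $p$ and $p+1$, so $T_p$ commutes with this deletion. By Lemma 5(3), $T_p$ is then a $\Lambda$-endomorphism of $M(X)$.

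**Lemma 8.** *Let $s\ge1$ and $t\in[n]$. Let $B,B'$ be products of intervals with $m-s$ factors in total. Put*
$$\begin{aligned}
X&=B\times[t]^s\times B',\\
X^0&=B\times[t-1]^s\times B',\\
X^1&=B\times[t-1]^{s-1}\times[t]\times B',\\
Y_p&=B\times[t-1]^{p-1}\times\{t\}\times[t-1]^{s-p}\times B'\qquad(1\le p\le s).
\end{aligned}$$
*There are exact sequences of $\Lambda$-modules*
$$0\to M(X^0)\to M(X^1)\to M(Y_1)\to0, \tag{3}$$
$$0\to M(X^0)^{\oplus(s-1)}\to M(X^1)^{\oplus s}\to M(X)\to0. \tag{4}$$

*Proof.* A word contains $t$ at most once. Hence
$$X=X^0\sqcup Y_1\sqcup\dots\sqcup Y_s,\qquad X^1=X^0\sqcup Y_s.$$
The sets $X^0$ and $X^0\cup Y_p$ are lower subsets of $X$. So $M(X^0)\subseteq M(X^1)\subseteq M(X)$ are submodules, and
$$M(X)/M(X^0)=\bigoplus_{p=1}^sM(Y_p),\qquad M(X^1)/M(X^0)=M(Y_s).$$

Number the positions of the middle block $1,\dots,s$, and index the operators $T_p$ accordingly. Put
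$$D_p=T_pT_{p+1}\cdots T_{s-1},\qquad D_s=\mathrm{id}.$$
Each $D_p$ is an endomorphism of $M(X)$ that preserves $M(X^0)$. On a word of $Y_s$, it moves $t$ leftwards from position $s$ to position $p$. The letter $t$ passes only smaller letters, so every step is a plain exchange. Thus $D_p$ maps $Y_s$ bijectively onto $Y_p$ and induces an isomorphism $M(Y_s)\cong M(Y_p)$. Taking $p=1$ proves (3).

Now define
$$\Phi:M(X^1)^{\oplus s}\to M(X),\qquad (u_1,\dots,u_s)\mapsto\sum_pD_pu_p .$$
The induced map on quotients, $M(Y_s)^{\oplus s}\to\bigoplus_pM(Y_p)$, is an isomorphism. Since $D_s=\mathrm{id}$, the restriction $M(X^0)^{\oplus s}\to M(X^0)$ is surjective, and its kernel is isomorphic to $M(X^0)^{\oplus(s-1)}$ by projection to the first $s-1$ coordinates. The snake lemma gives (4). ∎

### 5.2 Proof of Theorem 2

Fix $\gamma$ with $|\gamma|=k$. For $0\le t\le n$ and $\eta\subseteq[t+1,n]$, put
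$$r=r_t(\eta)=|\eta|-|\gamma\cap[t+1,n]|.$$
When $r\ge0$, define
$$N_t(\eta)=M\Big(\prod_{i\in[t]\setminus\gamma}\{i\}\ \times\ [t]^r\ \times\prod_{j\in[t+1,n]\setminus\eta}[j]\Big),$$
with both products taken in increasing order. There are $n-k=m$ factors in total.

These modules interpolate between $S_\gamma$ and the projectives. At one end,
$$N_n(\emptyset)=M(\{w^\gamma\})=S_\gamma.$$
At the other end, Proposition 7 and the convention $[0]=\emptyset$ give
$$N_0(\eta)\cong P_\eta\ \text{ if }|\eta|=k,\qquad N_0(\eta)=0\ \text{ if }|\eta|>k. \tag{5}$$

Let $t\ge1$ and $r=r_t(\eta)\ge0$, and write $\eta^+=\eta\cup\{t\}$. We apply Lemma 8 with
$$B=\prod_{i\in[t-1]\setminus\gamma}\{i\},\qquad B'=\prod_{j\in[t+1,n]\setminus\eta}[j].$$

*Case $t\notin\gamma$.* Here $r_{t-1}(\eta)=r$ and $r_{t-1}(\eta^+)=r+1$. Since words are injective, the box defining $N_t(\eta)$ equals $B\times\{t\}\times[t-1]^r\times B'$. Sequence (3) with $s=r+1$ reads
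$$0\to N_{t-1}(\eta^+)\to N_{t-1}(\eta)\to N_t(\eta)\to0. \tag{6}$$

*Case $t\in\gamma$ and $r\ge1$.* Here $r_{t-1}(\eta)=r-1$ and $r_{t-1}(\eta^+)=r$. Sequence (4) with $s=r$ reads
$$0\to N_{t-1}(\eta^+)^{\oplus(r-1)}\to N_{t-1}(\eta)^{\oplus r}\to N_t(\eta)\to0. \tag{7}$$

*Case $t\in\gamma$ and $r=0$.* Directly from the definition,
$$N_t(\eta)=N_{t-1}(\eta^+). \tag{8}$$

Given an exact sequence $0\to N'\to N\to N''\to0$ and projective resolutions $G'$ of $N'$ and $G$ of $N$, the mapping cone of a lift of $N'\to N$ is a projective resolution of $N''$ with terms $G_i\oplus G'_{i-1}$. Starting from (5) and using (6)–(8), induction on $t$ gives a resolution of every $N_t(\eta)$ by direct sums of modules $P_\delta$ with $|\delta|=k$. Let $F$ be the resulting resolution of $S_\gamma$.

We now locate $P_\delta$ in $F$. On unwinding the recursion from $t=n$ to $t=0$, exactly one sequence of indices can end at $\delta$: at stage $t$ the index must be $\eta=\delta\cap[t+1,n]$. Along this sequence,
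$$r_t(\eta)=|\gamma\cap[t]|-|\delta\cap[t]|.$$
These numbers are all nonnegative exactly when $\gamma\le\delta$, and they are then the numbers $h_t$. By (6)–(8), step $t$ affects the multiplicity and the homological degree as follows.

| Condition on $t$ | Multiplicity is multiplied by | Degree increases by |
|---|---|---|
| $t\notin\gamma$, $t\notin\delta$ | $1$ | $0$ |
| $t\notin\gamma$, $t\in\delta$ | $1$ | $1$ |
| $t\in\gamma$, $t\notin\delta$ | $h_t$ | $0$ |
| $t\in\gamma\cap\delta$, $h_t>0$ | $h_t-1$ | $1$ |
| $t\in\gamma\cap\delta$, $h_t=0$ | $1$ | $0$ |

The total multiplicity is $E(\gamma,\delta)$. To find the degree, note that
$$t=\gamma_j=\delta_l\quad\Longrightarrow\quad h_t=j-l. \tag{9}$$
So the last row of the table occurs precisely when $t=\gamma_j=\delta_j$ for some $j$. Every other element of $\delta$ contributes $1$ to the degree. The degree is therefore $\rho(\gamma,\delta)$, and $F$ has the stated terms.

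The module $\mathrm{Hom}_\Lambda(P_\eta,S_\delta)$ is $R$ if $\eta=\delta$, and $0$ otherwise. Since $P_\delta$ occurs in at most one degree of $F$, the complex $\mathrm{Hom}_\Lambda(F,S_\delta)$ has at most one nonzero term. Its differential therefore vanishes, which gives the formula for Ext. Over a field, the vanishing of these differentials for all simple modules $S_\delta$ means that $F$ is minimal. ∎

**Example.** For $n=6$ and $\gamma=\{1,2,3\}$, the resolution is
$$0\to(P_{345}\oplus P_{346}\oplus P_{356})^{\oplus2}\oplus P_{456}^{\oplus6}\to(P_{145}\oplus P_{146}\oplus P_{156})^{\oplus2}\to P_{124}\oplus P_{125}\oplus P_{126}\to P_{123}\to S_{123}\to0 .$$
The alternating sum of the ranks of the projective terms is $64-111+72-24=1$, as it must be.

## 6. Consequences

For $t\in\gamma\setminus\delta$ we have $h_t=h_{t-1}+1\ge1$. Together with (9), this shows that for $\gamma\le\delta$,
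$$E(\gamma,\delta)\ne0\iff \delta_j\ne\gamma_{j+1}\text{ for all }j<k. \tag{10}$$

### 6.1 Minimality of the relations: proof of Theorem 1(3)

After reducing modulo a maximal ideal, we may assume that $R$ is a field. Let $J$ be the arrow ideal of $RQ$, and let $I\subseteq J^2$ be the ideal of relations. By a theorem of Bongartz [Bo],
$$\dim\varepsilon_\gamma\big(I/(IJ+JI)\big)\varepsilon_\delta=\dim\mathrm{Ext}^2_\Lambda(S_\gamma,S_\delta).$$
Any set of defining relations contains at least this many relations from $\gamma$ to $\delta$. It suffices to show that our list contains exactly this many.

Each of our relations moves exactly two particles, and $\mathrm{Ext}^2$ vanishes unless $\gamma\le\delta$ and $\rho(\gamma,\delta)=2$. So suppose exactly two particles $i<j$ move, from $a$ to $c$ and from $b$ to $d$, respectively. If $j>i+1$, then $c<\delta_{i+1}=\gamma_{i+1}<b$. There are three cases.

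* If $c<b$, both jumps are arrows at $\gamma$. The list has one relation, of type (A), and $E(\gamma,\delta)=h_ah_b=1$.
* If $c=b$, the list has no relation, and $E(\gamma,\delta)=0$ by (10).
* If $c>b$, then $j=i+1$ and $\gamma\cap[a,d]=\{a,b\}$. The list has two relations, (B) and (C), and $E(\gamma,\delta)=h_ah_b=2$. ∎

### 6.2 Projective dimensions: proof of Theorem 3

Encode $\delta\ge\gamma$ by the partition $\mu\subseteq\lambda$ with $\mu_j=n-k+j-\delta_j$, allowing zero parts. By Theorem 2 and (10), $\operatorname{pd}S_\gamma$ is the maximum of $\#\{j:\mu_j\ne\lambda_j\}$ over the partitions $\mu\subseteq\lambda$ that satisfy
$$\mu_j\ne\lambda_{j+1}-1\qquad(1\le j<k). \tag{11}$$

*Upper bound.* We claim that if $\lambda_{j+1}=v$ with $1\le v<g$, then $\mu_j\ge v$. By (11), it suffices to show that $\mu_j\ge v-1$. This is clear for $v=1$. For $v>1$, there is an index $l>j+1$ with $\lambda_l=v-1$, and induction on $v$ gives $\mu_j\ge\mu_{l-1}\ge v-1$.

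Thus for each $v\in[g-1]$, only the last part equal to $v$ can change. Zero parts cannot change, and no part equals $g$. So at most $g-1+\#\{j:\lambda_j>g\}$ parts change.

*Attainment.* Replace each part greater than $g$ by $g-1$. For each $v\in[g-1]$, lower the last part of $\lambda$ equal to $v$ by one. Call the result $\mu$.

If $\lambda_{j+1}>g$, then $\mu_j=\mu_{j+1}=g-1<\lambda_{j+1}-1$. Otherwise $\mu_j\ge\lambda_{j+1}\ge\mu_{j+1}$. So $\mu$ is a partition satisfying (11), and it attains the bound.

*Global dimension.* The global dimension is the maximum of $\operatorname{pd}S_\gamma$. We always have $\operatorname{pd}S_\gamma\le k$. If $k\ge n-1$, all parts of $\lambda$ are at most $1$, so $\operatorname{pd}S_\gamma\le1$. For $n\ge3$ the global dimension is therefore at most $n-2$. Equality is attained at $\gamma=[n-2]$, where $\lambda=(2,\dots,2)$ and $g=1$. ∎

### 6.3 Total Betti numbers

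**Corollary 9.** *Over a field, let $b_i(n)=\sum_{\gamma,\delta}\dim\mathrm{Ext}^i_{\Lambda_n}(S_\gamma,S_\delta)$. Then*
$$\sum_{n,i\ge0}b_i(n)z^ix^n=\cfrac1{1-2x-\cfrac{zx^2}{1-x-\cfrac{2zx^2}{1-(1+z)x-\cfrac{3zx^2}{1-(1+2z)x-\cdots}}}}\,.$$
*In particular, the number of minimal relations has generating function*
$$\sum_nb_2(n)x^n=\frac{x^4(3-5x)}{(1-x)^3(1-2x)^3}=3x^4+22x^5+99x^6+\cdots .$$

*Proof.* Pairs $\gamma\le\delta$ correspond to Motzkin paths $(h_0,\dots,h_n)$ in which each level step is marked either "$t\in\gamma\cap\delta$" or "$t\notin\gamma\cup\delta$". The table in §5.2 expresses $E(\gamma,\delta)z^{\rho(\gamma,\delta)}$ as a product of step weights.

An up step to height $h$ has weight $h$, and a down step has weight $z$. The two level steps have total weight $2$ at height $0$, and total weight $1+(h-1)z$ at height $h\ge1$. The first-return decomposition of Motzkin paths, as in Flajolet [Fl], gives the continued fraction. Its coefficient of $z^2$ is
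$$\frac{x^4}{(1-x)^2(1-2x)^3}+\frac{2x^4}{(1-x)^3(1-2x)^2},$$
which is the stated rational function. ∎

### 6.4 The Yoneda algebra

**Corollary 10.** *Let $R$ be a field and $S=\bigoplus_\gamma S_\gamma$. For $2\le k\le n/2$, every homogeneous generating set of $\mathrm{Ext}^*_\Lambda(S,S)$ contains at least $(k-1)!$ elements of degree $k$. In particular, the stylic algebra is not Koszul for $n\ge4$.*

*Proof.* Take $\gamma=[k]$ and $\delta=[k+1,2k]$. Then $\dim\mathrm{Ext}^k(S_\gamma,S_\delta)=k!$.

A nonzero product in this space of classes of positive degrees $i$ and $k-i$ passes through a vertex $\eta$ with $\rho(\gamma,\eta)=i$ and $\rho(\eta,\delta)=k-i$. This forces $\eta_j\in\{\gamma_j,\delta_j\}$ for every $j$. Hence $\eta=[k-i]\cup[2k-i+1,2k]$, and for this vertex $E(\gamma,\eta)=i!$ and $E(\eta,\delta)=(k-i)!$.

The decomposable classes therefore span a subspace of dimension at most
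$$\sum_{i=1}^{k-1}i!\,(k-i)!\le(k-1)\,(k-1)!=k!-(k-1)!.$$
This proves the first claim. The second follows because the Yoneda algebra of a Koszul algebra is generated in degrees $0$ and $1$. ∎
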